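\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gea}{\ge_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bd}{\bar{d}}
\newcommand{\be}{\bar{e}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bx}{\bar{x}}
\newcommand{\cB}{\mathcal{B}}

\title{A direct proof of categoricity transfer in multiuniversal classes}
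\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ackerman, Boney, and Vasey proved Shelah's eventual categoricity conjecture, with an explicit threshold, for multiuniversal classes. We give a short proof in the style of Morley's theorem, using only indiscernibles and splitting. It applies to every $(<\aleph_0)$-short abstract elementary class $\K$ with intersections, and it lowers the threshold to $\beth_{(2^{\LS(\K)})^+}$.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's eventual categoricity conjecture asks for an analog of Morley's theorem \cite{morley} in abstract elementary classes (AECs): categoricity in a single large cardinal should give categoricity in all large cardinals. Vasey \cite{vasey1, vasey2} established it for universal classes. Ackerman, Boney, and Vasey extended his theorem to \emph{multiuniversal} classes, where the model generated by a set consists of elements algebraic over that set. Write $h(\kappa) := \beth_{(2^\kappa)^+}$.

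\begin{fact}[{\cite[Corollary 4.3]{abv}}]\label{abv-fact}
A multiuniversal AEC $\K$ that is categorical in one cardinal $\lambda \ge \beth_{h(2^{\LS(\K)})}$ is categorical in every such cardinal.
\end{fact}

The published proof rests on a large body of theory. It changes the ordering of the class and verifies the axioms of an independence framework from Shelah's study of universal classes \cite[Chapter V]{shelah-aec2}. It then follows \cite{vasey2}, which recovers smoothness for the new ordering and applies categoricity transfers for tame AECs with amalgamation. These in turn use good frames.

We give a proof that needs none of this. From the literature we use only the basic properties of the closure operator, the existence of Ehrenfeucht--Mostowski models, and the Ramsey and Erd\H{o}s--Rado theorems. Our main result, Theorem \ref{main-thm}, is also stronger than Fact \ref{abv-fact} and its abstract form \cite[Theorem 4.2]{abv}. The threshold drops to $h(\LS(\K))$, and the hypothesis of finitary isolation in the abstract form disappears.

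There are two steps. The first shows that the model in the categoricity cardinal $\lambda$ realizes every type over a small subset that is realized in one of its extensions. Since $\lambda$ may have small cofinality and amalgamation is not available, this is the real difficulty. We work with small \emph{full} sets, which are saturated relative to all extensions of the ambient model. Types over a full set have a canonical product. A recursion on finite sets of branches then turns an infinite splitting chain into a tree with too many types (Theorem \ref{chain-thm}). So there are at most $\lambda$ types over the model of size $\lambda$, and its saturation follows. The second step is Morley's: stretching an indiscernible sequence would carry a failure of saturation in any other large model to one of size $\lambda$.

The closest earlier argument is that of Hyttinen and Kangas \cite{hk}, who treat universal classes categorical in a \emph{regular} cardinal. Lemmas \ref{indisc-lem}, \ref{closing-lem}, and \ref{morley-lem} are versions of steps in their proof. Theorems \ref{short-thm} and \ref{compact-thm} come from \cite{abv}, and we reprove them by essentially the same methods. Splitting, its relation to order, and the use of trees of height $\omega$ to count types are due to Shelah \cite{shelah-fo}, and the product of nonsplitting types is a standard first-order tool. A tree of independent models plays a comparable role in \cite{vasey2}, and the passage from superstability to saturation in $\lambda$ is familiar when amalgamation holds (see \cite{vasey-guide}). Our contribution is to obtain the tree directly over full sets, with no amalgamation hypothesis or independence calculus, and to finish the transfer without minimal types or pregeometries.

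A recent preprint \cite{oai-eventual} proves eventual categoricity for arbitrary AECs, by a much longer argument with multidimensional systems of models. It gives no numerical threshold, so it does not yield Fact \ref{abv-fact}. Esp\'indola has also announced general results by topos-theoretic methods (see \cite{espindola} and the discussion in \cite{oai-eventual}). According to \cite{oai-ch}, under the continuum hypothesis the threshold $h(\LS(\K))$ fails for general AECs. We use none of these works.

\section{Preliminaries}

For background on AECs, see \cite{baldwin}. Throughout, $\K$ is an AEC and $\kappa := \LS(\K) \ge |\tau(\K)| + \aleph_0$. A \emph{model} is a member of $\K$. The words \emph{submodel}, \emph{extension}, and \emph{embedding} always refer to $\lea$. We often write unions and concatenations by juxtaposition.

\begin{defin}[\cite{bs}, \cite{abv}]
For $A \subseteq N \in \K$, let $\cl^N(A)$ be the intersection of the submodels of $N$ containing $A$. The class $\K$ \emph{has intersections} if $\cl^N(A) \lea N$ always holds. It is \emph{multiuniversal} if, in addition, the Galois type over $A$ of each element of $\cl^N(A)$ has only finitely many realizations in any model.
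\end{defin}

From now on $\K$ has intersections. Note that $|\cl^N(A)| \le |A| + \kappa$.

\begin{fact}[{\cite[Propositions 2.14 and 2.18]{vasey1}}]\label{cl-fact} \
\begin{enumerate}
\item An embedding $f \colon M \to N$ maps $\cl^M(A)$ onto $\cl^N(f[A])$.
\item $\cl^N(A)$ is the union of the closures of the finite subsets of $A$.
\item Tuples $\ba \in M$ and $\bb \in N$ have the same Galois type over $A$ exactly when some isomorphism $\cl^M(A\ba) \cong \cl^N(A\bb)$ fixes $A$ and takes $\ba$ to $\bb$.
\end{enumerate}
\end{fact}

Closures and types are unchanged on passing to an extension, so we usually leave the ambient model implicit. For a finite, possibly empty, tuple $\ba$, let $\tp(\ba)$ be its Galois type over $\emptyset$. This amounts to the isomorphism type of $(\cl(\ba), \ba)$, so there are at most $2^\kappa$ such types. The type of $\ba$ determines the equalities among its entries and the type of every tuple formed from them.

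For a tuple $\bb$ of any length, we let $\tp(\bb/A)$ be the function that records $\tp(\bb_0\bc)$ for every finite subtuple $\bb_0$ of $\bb$ and every finite tuple $\bc$ from $A$. This is what \emph{type over $A$} will mean. If $|A| + \kappa \le \theta$, there are at most $2^\theta$ types of finite tuples over $A$.

We use Ehrenfeucht--Mostowski models in the following form.

\begin{fact}[{see \cite[Chapters 4 and 8]{baldwin}}]\label{em-fact}
Suppose $\K$ has a model of size at least $h(\kappa)$. Then there are a vocabulary $\tau' \supseteq \tau(\K)$ of size at most $\kappa$ and a $\lea$-increasing family of models $E(\chi)$, one for each cardinal $\chi \ge \kappa$, such that:
\begin{enumerate}
\item $E(\chi)$ contains $\chi$ and has a $\tau'$-expansion generated by $\chi$. In particular $|E(\chi)| = \chi$.
\item For each finite tuple $\bt$ of $\tau'$-terms, $\tp(\bt(\bu))$ is the same for all increasing tuples $\bu$ from $\chi$ of the appropriate length.
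\end{enumerate}
\end{fact}

\section{Some model theory of short AECs}\label{mt-sec}

\subsection{Shortness and compactness}

Let $A \subseteq N$. A map $f \colon A \to N'$ is \emph{type-preserving} if $\tp(f(\ba)) = \tp(\ba)$ for all finite tuples $\ba$ from $A$.

\begin{defin}\label{short-def}
$\K$ is \emph{short} if every type-preserving map $f \colon A \to N'$, where $A \subseteq N$, extends to an embedding of $\cl^N(A)$ into $N'$.
\end{defin}

By Fact \ref{cl-fact}, this says that the Galois type of a tuple is determined by those of its finite subtuples. It is the property called $(<\aleph_0)$-shortness in \cite{abv}.

\begin{thm}[{\cite[Theorem 3.3]{abv}}]\label{short-thm}
If $\K$ is multiuniversal, then $\K$ is short.
\end{thm}
\begin{proof}
Let $f \colon A \to N'$ be type-preserving. For each finite $Y \subseteq A$, choose an isomorphism $g_Y \colon \cl(Y) \cong \cl(f[Y])$ extending $f \rest Y$. Let $U$ be an ultrafilter on the set of finite subsets of $A$ that contains $\{Y : Y \supseteq Y_0\}$ for each finite $Y_0 \subseteq A$.

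Given $b \in \cl(A)$, take a finite $Y_0$ with $b \in \cl(Y_0)$. The elements $g_Y(b)$, for $Y \supseteq Y_0$, lie in $\cl(f[Y_0])$ and have the same Galois type over $f[Y_0]$. So there are finitely many of them, and one value $g(b)$ is taken for $U$-almost all $Y$. On any finite set, $g$ agrees with almost every $g_Y$. Hence $g \colon \cl(A) \to \cl(f[A])$ preserves quantifier-free formulas and extends $f$. The same construction applied to the maps $g_Y^{-1}$ gives an inverse of $g$. Thus $g$ is an isomorphism onto $\cl(f[A]) \lea N'$.
\end{proof}

\begin{thm}[Compactness, compare {\cite[Theorem 3.8]{abv}}]\label{compact-thm}
Let $\K$ be short and let $X$ be a set. Suppose that for each finite $Y \subseteq X$ we are given a map $f_Y$ from $Y$ into some model. Suppose also that for each finite tuple $\bx$ from $X$, the type $r(\bx) := \tp(f_Y(\bx))$ is the same for all $Y$ containing $\bx$. Then there is a map $f$ from $X$ into a model such that $\tp(f(\bx)) = r(\bx)$ for all finite $\bx$.
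\end{thm}
\begin{proof}
Call such a map a \emph{realization} of $X$. We use induction on $|X|$, the finite case being given. Write an infinite $X$ as the union of a continuous chain $\seq{X_\alpha : \alpha < |X|}$ of smaller sets, each of which has a realization. We build a continuous chain of models $N_\alpha$ and increasing realizations $f_\alpha \colon X_\alpha \to N_\alpha$ with $N_\alpha = \cl(f_\alpha[X_\alpha])$.

Start with any realization of $X_0$, and take unions at limits. Given $f_\alpha$, let $g \colon X_{\alpha+1} \to N$ be a realization with $N = \cl(g[X_{\alpha+1}])$. The map $f_\alpha(x) \mapsto g(x)$ is well defined and type-preserving, so it extends to an embedding $N_\alpha \to N$. Rename the elements of $N$ to make this an inclusion, and put $N_{\alpha+1} := N$ and $f_{\alpha+1} := g$. The union of the $f_\alpha$ is a realization of $X$.
\end{proof}

\subsection{Indiscernibles and orders}

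For the rest of this section we assume:

\begin{hyp}\label{hyp}
$\K$ is a short AEC with intersections, categorical in a cardinal $\lambda \ge h(\kappa)$. We put $\mu := \kappa^{+\omega}$.
\end{hyp}

Recall that $h(\kappa)$ is a strong limit cardinal of cofinality $(2^\kappa)^+$. In particular $\mu^+ < \lambda$. Also $\mu^{\aleph_0} > \mu$, since $\mu$ has countable cofinality.

An \emph{indiscernible sequence over $A$} will mean a sequence $\seq{\ba_k : k < \omega}$ of \emph{distinct} finite tuples such that $\tp(\ba_{k_1} \dots \ba_{k_m}/A)$, for $k_1 < \dots < k_m$, depends only on $m$.

\begin{lem}\label{indisc-lem}
Suppose $N$ embeds into some $E(\chi)$, and let $A \subseteq N$. Any set $X$ of more than $|A| + \kappa$ finite tuples from $N$ contains an indiscernible sequence over $A$.
\end{lem}
\begin{proof}
We may assume $N = E(\chi)$. Choose $J \subseteq \chi$ of size at most $|A| + \kappa$ such that every element of $A$ is the value of a term on $J$. Write each member of $X$ as $\bt(\bu)$ with $\bu$ increasing. The position of an ordinal $u$ relative to $J$ is determined by the least $j \in J$ with $j \ge u$, if there is one, and by whether $j = u$. So there are at most $|A| + \kappa$ positions. Hence $X$ has distinct members $\bt(\bu_k)$, $k < \omega$, with the same $\bt$ and with all the $\bu_k$ in the same position relative to $J$. By Ramsey's theorem we may assume that the order pattern of $\bu_k\bu_l$ is the same for all $k < l$. Then the order pattern of $\bu_{k_1} \dots \bu_{k_m}$ over $J$, for $k_1 < \dots < k_m$, depends only on $m$. Now apply Fact \ref{em-fact}(2).
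\end{proof}

\begin{cor}\label{stable-cor}
No model contains distinct finite tuples $\bb_\eta$, $\eta \in {}^\omega\lambda$, such that those with $\eta \in {}^\omega\mu$ have pairwise different types over some set $A$ of size at most $\mu$.
\end{cor}
\begin{proof}
Such a model has size at least $\lambda$. It therefore has a submodel of size $\lambda$ containing $A$ and $\mu^+$ of the tuples $\bb_\eta$, $\eta \in {}^\omega\mu$. This submodel is isomorphic to $E(\lambda)$, so by Lemma \ref{indisc-lem} two of these tuples have the same type over $A$.
\end{proof}

An \emph{order of length $\theta$} is a sequence $\seq{\ba_\alpha : \alpha < \theta}$ of tuples of a fixed finite length, in some model, such that $\tp(\ba_\alpha\ba_\beta) \ne \tp(\ba_\beta\ba_\alpha)$ whenever $\alpha < \beta$.

\begin{lem}\label{order-lem}
For some regular $\sigma$ with $\kappa < \sigma < h(\kappa)$, there is no order of length $\sigma$.
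\end{lem}
\begin{proof}
Suppose not. We use Morley's method. Call a sequence of types $(r_1, \dots, r_k)$ \emph{good} if for every $\theta < h(\kappa)$ there is an order of length $\theta$ in which, for each $j \le k$, any $j$ members listed increasingly have type $r_j$. The empty sequence is good. Suppose $(r_1, \dots, r_k)$ is good and $2^\kappa \le \theta < h(\kappa)$. The Erd\H{o}s--Rado theorem $\beth_k(\theta)^+ \to (\theta^+)^{k+1}_\theta$ gives a witnessing order of length $\theta$ in which all increasing $(k+1)$-tuples of members have a single type $r^\theta$. As $h(\kappa)$ has cofinality greater than $2^\kappa$, one type $r_{k+1}$ equals $r^\theta$ for unboundedly many $\theta$. Then $(r_1, \dots, r_{k+1})$ is good.

We obtain an infinite sequence of types whose finite initial segments are good. Order ${}^\omega\lambda$ lexicographically. By compactness, some model contains tuples $\bb_\eta$, $\eta \in {}^\omega\lambda$, any $k$ of which, listed increasingly, have type $r_k$. A decreasing pair does not have type $r_2$, so the tuples are distinct. If $\eta < \nu$ in ${}^\omega\mu$, there is an eventually zero $\xi \in {}^\omega\mu$ with $\eta < \xi < \nu$, and then $\tp(\bb_\eta\bb_\xi) = r_2 \ne \tp(\bb_\nu\bb_\xi)$. There are only $\mu$ such $\xi$, so this contradicts Corollary \ref{stable-cor}.
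\end{proof}

We fix such a $\sigma$. Note that $\beth_n(\sigma) < h(\kappa) \le \lambda$ for all $n < \omega$.

\subsection{Full sets and products of types}

\begin{defin}
A set $B \subseteq N$ is \emph{full in $N$} if, for every $C \subseteq B$ with $|C| < \sigma$ and every finite tuple $\bc$ in any extension of $N$, some tuple from $B$ realizes $\tp(\bc/C)$.
\end{defin}

A set that is full in $N$ remains full in every extension of $N$. We find full sets by realizing as many types as possible.

\begin{lem}\label{closing-lem}
Let $N$ be a model.
\begin{enumerate}
\item Let $P$ be a set of types of finite tuples over subsets of $N$. There is $N' \gea N$ of size at most $|N| + |P| + \kappa$ such that every member of $P$ realized in an extension of $N'$ is realized in $N'$.
\item Let $X \subseteq N$ have size at most $2^\sigma$. There are $N' \gea N$ of size at most $|N| + 2^\sigma$ and $B \supseteq X$ of size at most $2^\sigma$ such that $B$ is full in $N'$.
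\end{enumerate}
\end{lem}
\begin{proof}
(1) Build a continuous chain starting at $N$, with one step for each $p \in P$. If some extension of the current model $M$ contains a realization $\bb$ of $p$, pass to $\cl(M\bb)$. Otherwise keep $M$. The union $N'$ is as required, since an extension of $N'$ extends every model in the chain.

(2) Build continuous chains $\seq{N_\alpha : \alpha \le \sigma}$ and $\seq{B_\alpha : \alpha \le \sigma}$ starting at $N$ and $X$, with $B_\alpha \subseteq N_\alpha$ and $|B_\alpha| \le 2^\sigma$. The set $P_\alpha$ of types of finite tuples over subsets of $B_\alpha$ of size less than $\sigma$ has size at most $2^\sigma$. Obtain $N_{\alpha+1}$ by applying (1) to $N_\alpha$ and $P_\alpha$. Obtain $B_{\alpha+1}$ by adding to $B_\alpha$ one realization of each member of $P_\alpha$ realized in $N_{\alpha+1}$. As $\sigma$ is regular, $B_\sigma$ is full in $N_\sigma$.
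\end{proof}

Let $\ba$ be finite and $C \subseteq B$. We say that $\tp(\ba/B)$ \emph{splits over $C$} if there are finite tuples $\be^0, \be^1$ from $B$ with $\tp(\be^0/C) = \tp(\be^1/C)$ and $\tp(\ba\be^0) \ne \tp(\ba\be^1)$. A \emph{base} for $\tp(\ba/B)$ is a subset of $B$ of size less than $\sigma$ over which it does not split.

\begin{lem}\label{base-lem}
If $B$ is full in $N$ and $\ba$ is a finite tuple in an extension of $N$, then $\tp(\ba/B)$ has a base.
\end{lem}
\begin{proof}
Suppose not. We choose tuples $\bd_\alpha = \ba_\alpha\be^0_\alpha\be^1_\alpha$ from $B$, for $\alpha < \sigma$. Let $C_\alpha$ be the set of entries of the earlier tuples. Let $\be^0_\alpha, \be^1_\alpha$ witness that $\tp(\ba/B)$ splits over $C_\alpha$, and let $\ba_\alpha$ realize $\tp(\ba/C_\alpha)$. For $\alpha < \beta$ we then have
\[
\tp(\ba_\alpha\be^0_\beta) = \tp(\ba_\alpha\be^1_\beta), \qquad \tp(\ba_\beta\be^0_\alpha) \ne \tp(\ba_\beta\be^1_\alpha).
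\]
Some $\sigma$ of the $\bd_\alpha$ have the same length, and these form an order. This contradicts the choice of $\sigma$.
\end{proof}

\begin{lem}\label{product-lem}
Let $B$ be full in $N$, let $N \lea N_1$ and $N \lea N_2$, and let $\ba$ be a tuple of any length from $N_1$. One can choose $N_3 \gea N_2$ and $\ba' \in N_3$ in such a way that:
\begin{enumerate}
\item $\tp(\ba'/B) = \tp(\ba/B)$.
\item For each tuple $\bc$ from $N_2$, the type $\tp(\ba'\bc/B)$ depends only on $p = \tp(\ba/B)$ and $q = \tp(\bc/B)$. We denote it by $p \otimes q$.
\item The operation $\otimes$ commutes with restriction to subtuples of $\ba$ and of $\bc$.
\item If an entry of $\ba$ is not in $B$, then the corresponding entry of $\ba'$ is not in $N_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ba_0$ be a finite subtuple of $\ba$ and let $\bc$ be a finite tuple from $N_2$. Choose a base $C$ for $\tp(\ba_0/B)$ and a tuple $\be$ from $B$ realizing $\tp(\bc/C)$. We require of the corresponding subtuple $\ba_0'$ of $\ba'$ that
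\begin{equation}\tag{$*$}
\tp(\ba_0'\bc) = \tp(\ba_0\be),
\end{equation}
where the right side is computed in $N_1$.

The right side does not depend on the choices. Indeed, given two choices $(C_1, \be_1)$ and $(C_2, \be_2)$, take $\be$ in $B$ realizing $\tp(\bc/C_1C_2)$. Then $\tp(\ba_0\be_1) = \tp(\ba_0\be) = \tp(\ba_0\be_2)$. Moreover, a choice for $(\ba_0, \bc)$ restricts to a choice for any pair of their subtuples. So compactness applies to the disjoint union of $N_2$ and the index set of $\ba$, and gives a map into a model $N_3$ meeting all the requirements $(*)$. This map is type-preserving on $N_2$ (take $\ba_0$ empty), so by shortness it is an embedding there. After renaming, $N_2 \lea N_3$.

For (1), note that when $\bc$ is from $B$ we may take $\be = \bc$. For (2) and (3), let $\bb$ be a finite tuple from $B$. Computing $\tp(\ba_0'\bc\bb)$ by $(*)$ uses only $\tp(\ba_0/B)$, $\tp(\bc/B)$, and the types of tuples from $B$. For (4), if an entry $a'$ of $\ba'$ equals $c \in N_2$, then $(*)$ gives $\tp(cc) = \tp(ae)$ for some $e \in B$, so $a = e$.
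\end{proof}

\begin{cor}\label{nmm-cor}
A model of size greater than $2^\sigma$ has extensions of every larger size.
\end{cor}
\begin{proof}
By taking chains and submodels, it is enough to show that such a model $N$ has a proper extension. If it has none, Lemma \ref{closing-lem}(2) gives a set $B$ of size at most $2^\sigma$ that is full in $N$ itself. Apply Lemma \ref{product-lem} with $N_1 = N_2 = N$ to an element of $N \setminus B$. By (4), $N_3$ is a proper extension of $N$.
\end{proof}

\subsection{Splitting chains}

The next result is a form of superstability, and it is the key to handling an arbitrary $\lambda$. Its proof needs neither symmetry nor associativity of $\otimes$.

\begin{thm}\label{chain-thm}
Let $B_0 \subseteq B_1 \subseteq \cdots$ be full in $N$, and let $\bb \in N$ be finite. Then for some $n < \omega$, the type $\tp(\bb/B_{n+1})$ does not split over $B_n$.
\end{thm}
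\begin{proof}
Suppose that for each $n$, the tuples $\be^0_n, \be^1_n$ from $B_{n+1}$ witness splitting over $B_n$. Put $\bc_n := \be^0_n\be^1_n$, $\bd := \bb\bc_0\bc_1\cdots$, and $B_\omega := \bigcup_n B_n$. We will place a copy of $\bd$ along each branch of the tree ${}^{<\omega}\lambda$.

For each finite nonempty $s \subseteq {}^\omega\lambda$, let $n(s) \le \omega$ be the length of the longest common initial segment of the members of $s$. By recursion on $|s|$ we define a type $p_s$ over $B_{n(s)}$, realized in an extension of $N$. Its variables are $\seq{\bx_\eta : \eta \in s}$, where each $\bx_\eta$ has the length of $\bd$. If $|s| = 1$, let $p_s := \tp(\bd/B_\omega)$. Otherwise put $n := n(s)$, let $s^+$ consist of the $\eta \in s$ for which $\eta(n)$ is largest, and let $s^- := s \setminus s^+$. Both sets are nonempty and $n(s^\pm) \ge n$, so Lemma \ref{product-lem} lets us define
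\[
p_s := (p_{s^+} \rest B_n) \otimes (p_{s^-} \rest B_n).
\]

\underline{Claim}: If $\emptyset \ne t \subseteq s$, then the restriction of $p_s$ to the variables indexed by $t$ is $p_t \rest B_{n(s)}$.

\underline{Proof of Claim}: We use induction on $|s|$, the case $|s| = 1$ being trivial. The type $p_s$ extends both of its factors, so if $t \subseteq s^+$ or $t \subseteq s^-$, the induction hypothesis applies. Otherwise $n(t) = n(s)$ and $t^\pm = t \cap s^\pm$. Apply the induction hypothesis to both factors and use Lemma \ref{product-lem}(3). $\dagger_{\text{Claim}}$

By the Claim and compactness, some model contains tuples $\bd_\eta = \bb_\eta\bc_{\eta,0}\bc_{\eta,1}\cdots$, for $\eta \in {}^\omega\lambda$, such that $\seq{\bd_\eta : \eta \in s}$ realizes $p_s \rest \emptyset$ for every $s$.

Suppose $\eta$ and $\nu$ first differ at $n$, with $\eta(n) > \nu(n)$. Then $\bd_\eta\bd_\nu$ has the same type over $\emptyset$ as $\bd'\bd$, where $\bd' = \bb'\bc_0'\bc_1'\cdots$ is obtained by applying Lemma \ref{product-lem} to $\bd$ over $B_n$, with $N_1 = N_2 = N$. We draw two conclusions.
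\begin{enumerate}
\item[(a)] For $m < n$, the tuple $\bc_m$ is from $B_n$, so $\bc_m' = \bc_m$ by Lemma \ref{product-lem}(1). Hence $\bc_{\eta,m} = \bc_{\nu,m}$.
\item[(b)] Since $\tp(\be^0_n/B_n) = \tp(\be^1_n/B_n)$, Lemma \ref{product-lem}(2) gives $\tp(\bb'\be^0_n) = \tp(\bb'\be^1_n)$. But $\tp(\bb\be^0_n) \ne \tp(\bb\be^1_n)$. Hence $\bb_\eta$ and $\bb_\nu$ have different types over $\bc_{\nu,n}$.
\end{enumerate}
By (a), $\bc_{\eta,m}$ depends only on $\eta \rest (m+1)$. So the entries of the $\bc_{\eta,m}$ with $\eta \in {}^\omega\mu$ and $m < \omega$ form a set $A$ of size at most $\mu$. By (b), all the $\bb_\eta$ are distinct, and those with $\eta \in {}^\omega\mu$ have pairwise different types over $A$. This contradicts Corollary \ref{stable-cor}.
\end{proof}

\section{Eventual categoricity}

We can now state the transfer theorem.

\begin{thm}\label{main-thm}
Let $\K$ be a short AEC with intersections, categorical in some $\lambda \ge h(\LS(\K))$. Then there is $\rho < h(\LS(\K))$ such that $\K$ is categorical in every cardinal greater than $\rho$.
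\end{thm}

Both categoricity theorems of \cite{abv} follow. There, $\K$ is said to \emph{have quantifier-free types} if equality of Galois types, for tuples of any length, is equivalent to equality of quantifier-free types. About the cardinal $h(\K)$ of \cite[Definition 4.1]{abv}, we need only that $h(\K) \ge \beth_{\LS(\K)^+}$.

\begin{cor}\label{main-cor}
Let $\K$ be a multiuniversal AEC, or an AEC with intersections and quantifier-free types. Let $\theta$ be any of the cardinals
\[
h(\LS(\K)), \qquad \beth_{h(\K)}, \qquad \beth_{h(2^{\LS(\K)})}.
\]
If $\K$ is categorical in some $\lambda \ge \theta$, then it is categorical in every $\lambda' \ge \theta$.
\end{cor}
\begin{proof}
The class is short: in the first case by Theorem \ref{short-thm}, and in the second because a formula has only finitely many variables. Both $h(\K)$ and $h(2^\kappa)$ are at least $\beth_{\kappa^+} \ge 2^{2^\kappa} \ge (2^\kappa)^+$. So $\theta \ge h(\kappa)$, and Theorem \ref{main-thm} applies.
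\end{proof}

To prove Theorem \ref{main-thm}, we again assume Hypothesis \ref{hyp} and fix $\sigma$ as in Lemma \ref{order-lem}. The transfer rests on the following saturation property, which we derive from Section \ref{mt-sec} at the end of the paper.

\begin{thm}\label{sat-thm}
Every model of size $\lambda$ is full in itself.
\end{thm}

Morley's argument turns this into a way of realizing types in models of any size.

\begin{lem}\label{morley-lem}
Let $A \subseteq N$, let $\bb \in N$ be finite, and let $I = \seq{a_k : k < \omega}$ be a sequence of elements of $N$ that is indiscernible over $A\bb$. Then $\tp(\bb/A)$ is realized in $\cl(AI)$.
\end{lem}
\begin{proof}
Suppose not. For each $\bd \in \cl(AI)$ of the same length as $\bb$, choose a finite $w(\bd) \subseteq A$ over which $\bd$ and $\bb$ have different types. By closing off in $\omega$ steps and using Fact \ref{cl-fact}(2), we find $A_0 \subseteq A$ of size at most $\kappa$ that contains $w(\bd)$ for every such $\bd \in \cl(A_0I)$. Then $\cl(A_0I)$ omits $\tp(\bb/A_0)$.

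By compactness, there is a model $N'$ containing $A_0\bb$ and elements $I' = \seq{a'_\alpha : \alpha < \lambda}$ with the following property. Whenever $\alpha_0 < \dots < \alpha_{k-1}$, the map into $N$ that fixes $A_0\bb$ and sends each $a'_{\alpha_i}$ to $a_i$ is type-preserving. The submodel $\cl^{N'}(A_0I')$ has size $\lambda$, and $|A_0| < \sigma$. So by Theorem \ref{sat-thm} it contains a realization $\bd$ of $\tp(\bb/A_0)$. This tuple lies in some $\cl^{N'}(A_0a'_{\alpha_0} \dots a'_{\alpha_{k-1}})$, which by shortness is isomorphic over $A_0$ to $\cl^N(A_0a_0 \dots a_{k-1})$. The image of $\bd$ realizes $\tp(\bb/A_0)$ in $\cl^N(A_0I)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Put $\rho := (2^\sigma)^+ < h(\kappa)$. By Corollary \ref{nmm-cor} and categoricity, every model of size $\rho$ embeds into $E(\lambda)$.

\underline{Claim 1}: Every model $M$ of size at least $\rho$ is full in itself.

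\underline{Proof of Claim 1}: Let $C \subseteq M$ have size less than $\sigma$, and let $\bb$ be a finite tuple in an extension of $M$. Take $M_0 \lea M$ of size $\rho$ containing $C$. The model $\cl(M_0\bb)$ embeds into $E(\lambda)$. So by Lemma \ref{indisc-lem}, $M_0$ contains a sequence $I$ of elements that is indiscernible over $C\bb$. By Lemma \ref{morley-lem}, $\tp(\bb/C)$ is realized in $\cl(CI) \subseteq M$. $\dagger_{\text{Claim 1}}$

\underline{Claim 2}: Suppose that $N_2$ embeds into some $E(\chi)$, that $M \lea N_1$, and that $\rho \le |M| < |N_2|$. Then for each $b \in N_1$, every embedding $M \to N_2$ extends to an embedding $\cl^{N_1}(Mb) \to N_2$.

\underline{Proof of Claim 2}: We may assume that the given embedding is an inclusion. By Lemma \ref{indisc-lem}, $N_2$ contains a sequence $I$ of elements that is indiscernible over $M$. By Claim 1 we can apply Lemma \ref{product-lem} with $B = N = M$, obtaining $b' \in N_3 \gea N_2$. By part (2) of that lemma, $I$ is indiscernible over $Mb'$. So by Lemma \ref{morley-lem}, the type $\tp(b'/M) = \tp(b/M)$ is realized by some $b'' \in \cl(MI) \subseteq N_2$. The map that fixes $M$ and sends $b$ to $b''$ is type-preserving, and shortness extends it to $\cl^{N_1}(Mb)$. $\dagger_{\text{Claim 2}}$

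Now let $\lambda' > \rho$. There is a model of size $\lambda'$, namely $E(\lambda')$. Let $M_1$ and $M_2$ be two such models, and put $\chi := (\lambda + \lambda')^+$. Each $M_\ell$ embeds into $E(\chi)$. To see this, embed a submodel of size $\rho$ into $E(\lambda) \lea E(\chi)$, and extend the embedding to one more element at a time by Claim 2, taking unions at limits. So we may assume $M_1, M_2 \lea E(\chi)$. Let $N := \cl(M_1M_2)$, a model of size $\lambda'$.

It suffices to show that $M_\ell \cong N$ for $\ell = 1, 2$. Enumerate $M_\ell$ and $N$ in order type $\lambda'$, and let $f_0$ be the identity on a submodel of $M_\ell$ of size $\rho$. Build a continuous chain of isomorphisms $f_\alpha$, $\alpha < \lambda'$, between submodels of $M_\ell$ and of $N$ of size at most $\rho + |\alpha| < \lambda'$. At step $\alpha + 1$, apply Claim 2 once in each direction, to put the $\alpha$th element of $M_\ell$ into the domain and the $\alpha$th element of $N$ into the range. The union is an isomorphism from $M_\ell$ onto $N$.
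\end{proof}

\begin{proof}[Proof of Theorem \ref{sat-thm}]
We first build a model $M$ of size $\lambda$ and a nonempty family $\cB$ of at most $\lambda$ sets such that:
\begin{enumerate}
\item Each $B \in \cB$ is full in $M$ and has size at most $2^\sigma$.
\item For each $B \in \cB$ and each finite $\bc \in M$, some member of $\cB$ contains $B\bc$.
\end{enumerate}
By Lemma \ref{closing-lem}(2), we can start with a model $M_0$ of size $\lambda$ and a family $\cB_0$ consisting of one set of size at most $2^\sigma$ that is full in $M_0$. Given $M_k$ and $\cB_k$, there are at most $\lambda$ sets $B\bc$ with $B \in \cB_k$ and $\bc \in M_k$ finite. Apply Lemma \ref{closing-lem}(2) to each of them in turn, along a continuous chain of models of size $\lambda$ starting at $M_k$. Let $M_{k+1}$ be the union of this chain, and obtain $\cB_{k+1}$ by adding the new full sets to $\cB_k$. Since fullness persists in extensions, $M := \bigcup_{k < \omega} M_k$ and $\cB := \bigcup_{k < \omega} \cB_k$ are as required.

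Let $\bb$ be a finite tuple in some $N \gea M$. There is $B \in \cB$ over which $\tp(\bb/M)$ does not split. Otherwise, by (2), we could choose $B_0 \subseteq B_1 \subseteq \cdots$ in $\cB$ such that $B_{n+1}$ contains witnesses to splitting over $B_n$. These sets are full in $N$, so this would contradict Theorem \ref{chain-thm}.

If $\tp(\bb/M)$ does not split over $B$, it is determined by the function $\tp(\be/B) \mapsto \tp(\bb\be)$, where $\be$ ranges over the finite tuples from $M$. For a given $B \in \cB$ there are at most $\beth_2(\sigma)$ types of finite tuples over $B$, and hence at most $\beth_3(\sigma) < \lambda$ such functions. Therefore the extensions of $M$, taken all together, realize at most $\lambda$ types of finite tuples over $M$. By categoricity, the same holds for every model of size $\lambda$.

Lemma \ref{closing-lem}(1) now gives a continuous chain $\seq{N_\alpha : \alpha \le \sigma}$ of models of size $\lambda$ such that every type of a finite tuple over $N_\alpha$ that is realized in an extension of $N_{\alpha+1}$ is realized in $N_{\alpha+1}$. A subset of $N_\sigma$ of size less than $\sigma$ lies in some $N_\alpha$ with $\alpha < \sigma$, so $N_\sigma$ is full in itself. By categoricity, so is every model of size $\lambda$.
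\end{proof}

\begin{thebibliography}{Vas17b}

\bibitem[ABV19]{abv}
N.~Ackerman, W.~Boney, and S.~Vasey, \emph{Categoricity in multiuniversal classes}, Ann. Pure Appl. Logic \textbf{170} (2019); arXiv:1804.09067.

\bibitem[Bal09]{baldwin}
J.~T. Baldwin, \emph{Categoricity}, University Lecture Series, vol.~50, American Mathematical Society, 2009.

\bibitem[BS08]{bs}
J.~T. Baldwin and S.~Shelah, \emph{Examples of non-locality}, J. Symbolic Logic \textbf{73} (2008), 765--782.

\bibitem[Esp19]{espindola}
C.~Esp\'indola, \emph{A proof of Shelah's eventual categoricity conjecture and an extension to accessible categories with directed colimits}, preprint, 2019.

\bibitem[HK18]{hk}
T.~Hyttinen and K.~Kangas, \emph{Categoricity and universal classes}, Math. Log. Q. \textbf{64} (2018); arXiv:1712.08532.

\bibitem[Mor65]{morley}
M.~Morley, \emph{Categoricity in power}, Trans. Amer. Math. Soc. \textbf{114} (1965), 514--538.

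\bibitem[Ope26a]{oai-ch}
OpenAI, \emph{A CH obstruction to a prescribed categoricity threshold}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Ope26b]{oai-eventual}
OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[She90]{shelah-fo}
S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, second ed., North-Holland, 1990.

\bibitem[She09]{shelah-aec2}
S.~Shelah, \emph{Classification theory for abstract elementary classes 2}, College Publications, 2009.

\bibitem[Vas15]{vasey-guide}
S.~Vasey, \emph{The lazy model theoretician's guide to Shelah's eventual categoricity conjecture in universal classes}, arXiv:1510.08411.

\bibitem[Vas17a]{vasey1}
S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1609--1642.

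\bibitem[Vas17b]{vasey2}
S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part II}, Selecta Math. \textbf{23} (2017), 1469--1506.

\end{thebibliography}

\end{document}
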